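\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\begin{document}
\title{Minimax estimation of a compound Poisson process\\ at every sampling rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compound Poisson process of unknown intensity $\vartheta$ is observed on $[0,T]$ with step $\Delta$. We find the minimax rate for estimating its jump density, in $L_p$ loss on a compact interval and over Besov balls of bounded densities, for every $\Delta\in(0,T]$ and with no condition on the tails. If $T^{-\alpha}$ is the rate when all jumps are seen, the rate from discrete data is
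$\min\{1,(Te^{-2\vartheta\Delta})^{-\alpha}+(Te^{-4\vartheta\Delta})^{-1/2}\}$
up to logarithmic factors. We also determine these factors, so that the upper and lower bounds agree up to constants, except when $\vartheta\Delta$ lies in a window of width $O((\log\log T)^3)$ around $\frac14\log T$. A single adaptive estimator attains the upper bounds. In particular the rate of continuous observation is attainable if and only if $\Delta$ stays bounded, and uniformly consistent estimation is possible if and only if $\limsup\vartheta\Delta/\log T\leq 1/4$.
\end{abstract}
\noindent\textbf{AMS subject classifications:} 62G07, 62C20, 62M05, 60G51.\\
\noindent\textbf{Keywords:} Decompounding, Minimax rates, Macroscopic sampling, Wavelet thresholding, Wiener algebra.

\section{Introduction}

\subsection{Statistical setting}

Consider the process
$$X_t=\xi_1+\dots+\xi_{R_t},\qquad t\geq0,$$
where $R$ is a Poisson process of intensity $\vartheta>0$ and the jumps $\xi_i$ are independent of each other and of $R$, with a common law. For a step $0<\Delta\leq T$ put
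$$n=\lfloor T/\Delta\rfloor,\qquad \lambda=\vartheta\Delta .$$
The data are the $n$ increments $X_{i\Delta}-X_{(i-1)\Delta}$. Each contains $\lambda$ jumps on average. The step may depend on $T$ in any way, and $\vartheta$ is unknown.

\begin{assumption}\label{ass f}
The jumps have a bounded density $f$.
\end{assumption}

We write $\star$ for convolution and reserve hats for Fourier transforms, $\widehat f(u)=\int e^{iux}f(x)dx$. The increments are independent, with law $\mu$ and characteristic function $\varphi$ given by
\begin{equation}\label{eq law}
\mu=e^{-\lambda}\delta_0+q,\qquad q=e^{-\lambda}\sum_{m\geq1}\frac{\lambda^m}{m!}f^{\star m},\qquad \varphi=e^{\lambda(\widehat f-1)}.
\end{equation}
We estimate $f$ on a compact interval $\D$, and measure the error of an estimator $\check f$ by $(\E\|\check f-f\|^p_{L_p(\D)})^{1/p}$ with $1\leq p<\infty$.

When all jumps are observed, the minimax rate over a Besov ball is $T^{-\alpha}$ up to logarithms, with $\alpha$ as in \eqref{eq alpha} below \cite{DJKP}. For $\Delta\to0$ and any fixed $K$, Duval \cite{Duval12} constructs an adaptive wavelet estimator with rate $\max\{T^{-\alpha},\Delta^{K+1}\}$, again up to logarithms. Under tail conditions, Coca \cite{Coca} obtains optimal rates for bounded $\Delta$, and Duval and Kappus \cite{DK} obtain $L_2$ upper bounds for $\vartheta\Delta<\frac14\log T$. In the other direction, Duval \cite{Duval14} shows that consistent estimation is impossible when $\Delta$ grows faster than $\sqrt T$. This leaves two questions.
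\begin{itemize}
\item[\textbf{i)}] What is the minimax rate as a function of both $T$ and $\Delta$, and can it be attained adaptively without tail conditions?
\item[\textbf{ii)}] For which steps $\Delta=\Delta_T$ does a uniformly consistent estimator exist?
\end{itemize}

\subsection{Our results}

The answers involve three quantities:
\begin{equation}\label{eq Nw}
N=n\lambda(1+\lambda)^{3/2}e^{-2\lambda},\qquad w=4\lambda-\log n,\qquad
\tau=\frac{e^{2\lambda}}{(1+\lambda)^2\sqrt n}=\frac{e^{w/2}}{(1+\lambda)^2}.
\end{equation}
Let $\varrho(x)$ be the minimax rate from $x$ direct observations of $f$. Theorem \ref{thm main} shows that, up to multiplicative constants, the minimax risk is
$$\varrho(N)+\tau\quad\text{if } w\leq-8\log\log T,\qquad\qquad (w/\lambda)^{\gamma}\quad\text{if } w\geq(\log\log T)^3,$$
with an explicit $\gamma\in(0,1]$. In the remaining window we only show that the risk lies between two negative powers of $\log T$. This answers \textbf{i)} up to logarithmic factors for all $\Delta$, and up to constants outside the window. It answers \textbf{ii)} completely: the condition is $\limsup\vartheta\Delta_T/\log T\leq1/4$.

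Each of the three expressions has its own origin. At most frequencies $|\varphi|$ is close to $e^{-\lambda}$, and the fine structure of $f$ is recovered as if $N$ jumps had been observed. Where $\widehat f$ is close to $-1$, $|\varphi|$ drops to $e^{-2\lambda}$. These frequencies form a small set, and they contribute the term $\tau$, which does not depend on the smoothness of $f$. For $w>0$ they are hidden by the noise. Then $\arg\varphi$ can gain multiples of $2\pi$ unnoticed, which corrupts $\widehat f$ at all other frequencies and produces the rate $(w/\lambda)^\gamma$.

The main obstacle to the upper bound is the choice of the branch of $\log\varphi$. The usual method follows the empirical characteristic function continuously from the origin. It needs uniform convergence of that function, which is where a tail condition enters. We use instead a rigidity property of Fourier transforms (Lemma \ref{lem ivt}), for which accuracy outside a set of very small measure is enough.

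Section \ref{sec results} defines the estimator and states the results, and Section \ref{sec example} works out an example. Section \ref{sec discuss} compares them with earlier work. The proofs are in Section \ref{sec proof} and the Appendix.

\section{Main results}\label{sec results}

\subsection{Besov spaces and wavelet thresholding}

Fix $S>0$ and an orthonormal basis $(\psi_{jk})_{j\geq0,k\in\Lambda_j}$ of $L_2(\D)$, whose level $j=0$ contains the scaling functions. The $\psi_{jk}$ are extended by zero outside $\D$. A norm $\|\cdot\|_p$ of a function is taken on $\R$. For $s>0$ and $1\leq r\leq\infty$ let
$$\|f\|_{\mathcal B^s_{r\infty}(\D)}=\sup_{j\geq0}2^{j(s+1/2-1/r)}\big\|(\langle f,\psi_{jk}\rangle)_{k}\big\|_{\ell_r}.$$

\begin{assumption}\label{ass wav}
There is a constant $C$ such that $|\Lambda_j|\leq C2^j$, $\|\psi_{jk}\|_1\leq C2^{-j/2}$, $\sum_k|\psi_{jk}|\leq C2^{j/2}$, and the total variation of $\psi_{jk}$ on $\R$ is at most $C2^{j/2}$. The basis is unconditional in $L_p(\D)$ for $1<p<\infty$. For $0<s<S$ the norm above is equivalent to the usual Besov norm on $\D$.
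\end{assumption}

Sufficiently regular Cohen--Daubechies--Vial wavelets \cite{CDV,Cohen} have these properties. The size conditions imply, for $1\leq p\leq\infty$,
\begin{equation}\label{eq wav}
\Big\|\sum_k|c_k\psi_{jk}|\Big\|_p\leq C2^{j(1/2-1/p)}\|c\|_{\ell_p},\qquad |\widehat\psi_{jk}(u)|\leq C\min\{2^{-j/2},2^{j/2}/|u|\}.
\end{equation}
Our parameter set is
$$\F(s,r,M)=\big\{f\text{ density on }\R:\ \|f\|_{\mathcal B^s_{r\infty}(\D)}\leq M,\ \|f\|_\infty\leq M\big\},$$
with $s'=s-1/r>0$. Outside $\D$ it requires only boundedness. Note that $\F(s,r,M)\subset\F(a,\infty,M)$ for $0<a\leq s'$. Soft thresholding is denoted by $\mathrm{soft}_t(y)=\mathrm{sign}(y)(|y|-t)_+$.

\subsection{Construction of the estimator}

Two facts underlie the construction. Both are proved in the Appendix. The first gives the size of the noise. By \eqref{eq law},
\begin{equation}\label{eq b}
\frac1\varphi=e^\lambda+\widehat b,\qquad b=e^\lambda\sum_{m\geq1}\frac{(-\lambda)^m}{m!}f^{\star m}.
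\end{equation}
If $f\leq M$, then $\|b\|_1\leq e^\lambda(e^\lambda-1)$ and $\|b\|_\infty\leq Me^\lambda(e^\lambda-1)$.

\begin{proposition}\label{prop noise}
There is a constant $C$, depending only on $M$, such that for all $\lambda>0$ and all densities $f\leq M$,
$$\|q\|_\infty\leq\frac{C\lambda}{(1+\lambda)^{3/2}},\qquad \sup_x\int b(x-y)^2\mu(dy)\leq\frac{C\lambda^2e^{4\lambda}}{(1+\lambda)^4}.$$
\end{proposition}

The second fact will identify the branch of the logarithm. We write $|A|$ for the Lebesgue measure of $A\subset\R$.

\begin{lemma}\label{lem ivt}
Let $F=\widehat h$ be real valued, where $h:\R\to\mathbb C$ satisfies $\|h\|_1\leq K$ with $K\geq2$. Let $I$ be a bounded interval and $B=\{u\in I:\mathrm{dist}(F(u),\Z)>1/16\}$. Then there is an integer $k_0$ such that
$$\big|\{u\in I:|F(u)-k_0|>1/16\}\big|\leq K^{CK}|B|,$$
where $C$ is an absolute constant.
\end{lemma}

\subsubsection*{A pilot estimator}
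Let $\mu_n$ be the empirical law of the increments and $\varphi_n=\widehat\mu_n$. Put
$$U=T^4,\qquad \eta=\sqrt{(\Delta\wedge1)/n}\,\log T.$$
A pair $(l,g)$, with $l>0$ and $g$ a density, is \emph{admissible} if $|\mu_n(\{0\})-e^{-l}|\leq2\eta$ and
$$\big|\{u\in[0,U]:|\varphi_n(u)-e^{l(\widehat g(u)-1)}|>2\eta\}\big|\leq\exp\big(-(\log T)^{3/2}\big).$$
For each multiple $a\in(0,S)$ of $1/\log T$, fix a sequence $\Theta_a$ in $(0,\infty)\times\F(a,\infty,M)$ that is dense in this set for the topology of $\R\times L_1(\R)$. Let $\bar a$ be the largest $a$ for which $\Theta_a$ contains an admissible pair, and let $(\bar\lambda,\bar f)$ be the first admissible pair of $\Theta_{\bar a}$. If there is no such $a$, the final estimator is $0$. Define $\bar\varphi$, $\bar N$ and $\bar w$ by substituting $(\bar\lambda,\bar f)$ in \eqref{eq law} and \eqref{eq Nw}.

\subsubsection*{Wavelet refinement}
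Let $\Psi(u)$ be the logarithm of $\varphi_n(u)/\mu_n(\{0\})$ that lies within distance $2$ of $\bar\lambda\widehat{\bar f}(u)$. There is at most one, and we put $\Psi(u)=0$ if there is none. Set
$$f^\circ(x)=\frac1{2\pi\bar\lambda}\int_{-U}^Ue^{-iux}\Big(1-\frac{|u|}U\Big)\Psi(u)du,\qquad y_{jk}=\langle f^\circ,\psi_{jk}\rangle .$$
Let $J$ be the largest integer with $2^J\leq1\vee\bar N(\log T)^{-10}$. For a constant $\kappa>0$ and $0\leq\ell\leq J$ put
$$f_\ell=\sum_{j\leq J}\sum_k\mathrm{soft}_{t_{j\ell}}(y_{jk})\psi_{jk},\qquad
t_{j\ell}=\kappa\sqrt{(j-\ell)_+/\bar N},\qquad v_\ell=\kappa\sqrt{2^\ell/\bar N}.$$
Let $\bar\ell$ be the smallest minimiser of
$$\Gamma(\ell)=\max_{\ell\leq\ell'\leq J}\big(\|f_\ell-f_{\ell'}\|_{L_{p\vee2}(\D)}-2v_{\ell'}\big)_++v_\ell .$$

\begin{definition}
The estimator $\widetilde f$ is obtained by truncating to $[0,M]$ the values of $f_{\bar\ell}$ if $\bar w\leq1-8\log\log T$, and is equal to $\bar f$ otherwise.
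\end{definition}
\noindent It depends on $p$, $M$ and the basis, but not on $s$, $r$ or $\vartheta$.

\subsection{Convergence rates}

Define
\begin{equation}\label{eq alpha}
\alpha=\min\Big\{\frac s{2s+1},\frac{s'+1/p}{2s'+1}\Big\},\qquad \gamma=\frac{s'+1/p}{s'+1},
\end{equation}
$$\varrho(x)=\begin{cases}x^{-\alpha}&\text{if }p<(2s+1)r,\\ x^{-\alpha}(\log x)^{\alpha+1/p}&\text{if }p=(2s+1)r,\\ x^{-\alpha}(\log x)^{\alpha}&\text{if }p>(2s+1)r.\end{cases}$$
The maximal risk of an estimator $\check f$, for given $T$, $\Delta$ and $\vartheta$, is
$$\mathcal R(\check f)=\sup_{f\in\F(s,r,M)}\big(\E\|\check f-f\|_{L_p(\D)}^p\big)^{1/p}.$$

\begin{theorem}\label{thm main}
Suppose that Assumptions \ref{ass f} and \ref{ass wav} hold. Let $1\leq p<\infty$ and $M>0$, and let $\kappa$ be large enough in terms of $p$, $M$, $S$ and the basis. Let $1\leq r\leq\infty$, $1/r<s<S$ and $0<\underline\vartheta\leq\overline\vartheta<\infty$. There are positive constants $c$, $C$, $T_0$ such that the following holds for all $T\geq T_0$, $0<\Delta\leq T$ and $\vartheta\in[\underline\vartheta,\overline\vartheta]$.
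\begin{enumerate}
\item[1)] The estimator $\widetilde f$ satisfies
$$\mathcal R(\widetilde f)\leq C\begin{cases}\varrho(N)+\tau&\text{if }w\leq-8\log\log T,\\[2pt]
\big((w_++\log\log T)/\lambda\big)^\gamma&\text{otherwise.}\end{cases}$$
\item[2)] Every estimator $\check f$, even one that depends on $s$, $r$ and $\vartheta$, satisfies
$$\mathcal R(\check f)\geq c\begin{cases}\varrho(N)+\tau&\text{if }w\leq0,\\ \lambda^{-2}&\text{if }0<w<(\log\log T)^3,\\ (w/\lambda)^\gamma&\text{if }w\geq(\log\log T)^3.\end{cases}$$
\end{enumerate}
\end{theorem}

The theorem is proved in Section \ref{sec proof}. Since $n\lambda\asymp T$, it shows that for every $\Delta$ the minimax risk is within a power of $\log T$ of
$$\min\big\{1,\ (Te^{-2\vartheta\Delta})^{-\alpha}+(Te^{-4\vartheta\Delta})^{-1/2}\big\}.$$
Moreover $N\asymp T$ when $\lambda$ is bounded, $N=o(T)$ when $\lambda\to\infty$, and $w=4\lambda+\log\lambda-\log T+O(1)$. This gives the following two characterisations.

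\begin{corollary}
Fix $\vartheta$, let $\Delta=\Delta_T\in(0,T]$ and let $T\to\infty$. The minimax risk is $O(\varrho(T))$ if and only if $\Delta_T=O(1)$. It tends to zero if and only if $\limsup\vartheta\Delta_T/\log T\leq1/4$.
\end{corollary}

Some condition on $f$ outside $\D$ is needed even when $\Delta\to0$.

\begin{proposition}\label{prop unbounded}
If the constraint $\|f\|_\infty\leq M$ is removed from $\F(s,r,M)$, then for $\lambda\leq1$ and $T$ large every estimator has maximal risk at least $cn^{-\gamma/2}$.
\end{proposition}

For $s=1$, $r=p=4$ and $\Delta=T^{-1/12}$, this bound is of order $T^{-13/42}$, whereas $T^{-\alpha}=T^{-1/3}$.

\section{An example}\label{sec example}

Take $s=1$ and $p=r=2$, so that $\alpha=1/3$ and $\gamma=2/3$. Theorem \ref{thm main} gives the following orders for the minimax risk. All are exact up to constants, and $a$ is a fixed number.
\begin{center}
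\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}
\hline
Mean number of jumps $\vartheta\Delta$&Minimax risk\\ \hline
bounded&$T^{-1/3}$\\
$a\log T$, \ $0<a\leq1/8$&$T^{-(1-2a)/3}(\log T)^{-1/2}$\\
$a\log T$, \ $1/8<a<1/4$&$T^{-(1-4a)/2}(\log T)^{-3/2}$\\
$\frac14\log T+(\log T)^a$, \ $0<a<1$&$(\log T)^{-2(1-a)/3}$\\
at least $a\log T$, \ $a>1/4$&$1$\\ \hline
\end{tabular}
\end{center}
For general $s$ and $p<(2s+1)r$, the change between the second and third lines occurs at $a=1/(4s+4)$. From there up to $a=1/4$, extra smoothness does not improve the rate.

\section{Discussion}\label{sec discuss}

\subsection{Relation to other works}

Decompounding was introduced by Buchmann and Gr\"ubel \cite{BG}. For fixed $\Delta$, van Es \emph{et al.} \cite{vanEs} estimate $f$ through the logarithm of an estimated characteristic function. Duval \cite{Duval12} and Comte \emph{et al.} \cite{CDG} truncate the power series of this logarithm when $\Delta\to0$.

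Theorem \ref{thm main} removes the term $\Delta^{K+1}$ and the logarithmic loss from part 2) of Theorem 1 in \cite{Duval12}, and covers all other sampling regimes. That theorem is stated with a Besov constraint on $\D$ only, but its proof (Lemma 2 there) uses the Besov norm on $\R$. Proposition \ref{prop unbounded} shows that a global hypothesis cannot be avoided. Balls of $\mathcal B^s_{r\infty}(\R)$ with $s>1/r$ are bounded in $L_\infty(\R)$, so our classes contain those to which that proof applies.

The closest later results are \cite{Coca} and \cite{DK}. Coca \cite{Coca} attains the minimax rate adaptively at both high and low frequency. He takes $r=p$ and assumes a logarithmic moment, or a polynomial tail condition when $p<2$. His loss is that of $L_p(\R)$ and includes $p=\infty$, which we do not treat. On compact intervals we need no tail condition, and we allow all $r\geq1$ and unbounded $\Delta$.

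Duval and Kappus \cite{DK} work in $L_2$, with known intensity and a fourth moment. They prove upper bounds for $\vartheta\Delta<\frac14\log T$ and describe their estimator as ``presumably rate optimal'' when $\Delta\to\infty$. The constant $1/4$ is therefore theirs as a sufficient condition. For $p=r=2$, the two terms of our rate can also be anticipated, up to powers of $\lambda$, from the usual spectral variance term $\int|\varphi|^{-2}$. We know of no earlier matching lower bound for $\Delta\to\infty$. The impossibility result of \cite{Duval14} quoted above concerns centred jumps with finite variance and much larger steps.

Several of our tools are adapted from elsewhere. The level-dependent thresholds are those of Delyon and Juditsky \cite{DJ}. The choice of $\ell$ follows Lepski's method, as in \cite{Jud,GL}, and the summation over levels in Lemma \ref{lem thresh} is the super-concentration argument of \cite{KP}. Lemma \ref{lem coeff} uses the fact that convolution powers can be estimated at a parametric rate, which is also exploited in \cite{CDG}. Proposition \ref{prop noise} rests on a sumset argument in the spirit of Hal\'asz \cite{Halasz}. Lemma \ref{lem ivt} is a relative of the quantitative intermediate value theorems in the Wiener algebra of Green and Konyagin \cite{GK} and Sanders \cite{Sanders}.

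\subsection{Possible extensions}

We have not found the exact order of the risk for $-8\log\log T<w<(\log\log T)^3$. The pilot is defined by a search through a countable set, and we do not claim that it can be computed efficiently. Finally, the lower bounds $\tau$ and $(w/\lambda)^\gamma$ use densities that spread out as $\lambda$ grows. Under a uniform tail constraint these two rates, and the threshold for consistency, may be different.

\section{Proof of Theorem \ref{thm main}}\label{sec proof}

The positive constants $c,C$ may change from line to line. They never depend on $T$, $\Delta$, $\vartheta\in[\underline\vartheta,\overline\vartheta]$ or $f$, and $T$ is always taken large. Put $\sigma=N^{-1/2}$. From $n\lambda\asymp T$, and $n\leq T$ when $\Delta\geq1$, we get
\begin{equation}\label{eq ranges}
\begin{aligned}
w\leq0\quad&\Longrightarrow\quad\lambda\leq\tfrac14\log T\ \text{ and }\ c\sqrt T\leq N\leq CT,\\
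w>-8\log\log T\quad&\Longrightarrow\quad\lambda\geq\tfrac15\log T,\\
\lambda>\tfrac13\log T\quad&\Longrightarrow\quad w\geq\lambda .
\end{aligned}
\end{equation}

\subsection{Proof of part 1) of Theorem \ref{thm main}}

Since $f$ and $\widetilde f$ take values in $[0,M]$, the claim is trivial for $\lambda>\frac13\log T$, and events of probability $O(T^{-p})$ can be ignored. Truncation does not increase the error. We assume from now on that $\lambda\leq\frac13\log T$, so that
\begin{equation}\label{eq eta}
\eta\leq C(\lambda\wedge1)(\log T)^{3/2}T^{-1/2},\qquad \eta e^\lambda\leq(\lambda\wedge1)T^{-1/7}.
\end{equation}
We use Bernstein's inequality in the following form: for bounded $g$ and $x>0$, with probability at least $1-2e^{-x}$,
\begin{equation}\label{eq bern}
\Big|\int g\,d(\mu_n-\mu)\Big|\leq C\Big(\frac xn\int g^2d\mu\Big)^{1/2}+\frac{Cx}n\sup|g|.
\end{equation}

\subsubsection*{Preliminary lemmas}

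Let $H=\bar\lambda\bar f-\lambda f$ and $\mathfrak m=\max\{|\varphi|,|\bar\varphi|\}$.

\begin{lemma}\label{lem pilot}
On an event $\Omega_0$ of probability at least $1-T^{-p}$, the pilot exists, $\bar a\geq s'-1/\log T$, $|\bar\lambda-\lambda|\leq6\eta e^\lambda$, and the following holds. If $0\leq u^*\leq T$ and $\mathfrak m\geq100\eta$ on $[u^*,U]$, then
\begin{equation}\label{eq pilot}
|\varphi_n(u)-\varphi(u)|\leq\eta\quad\text{and}\quad|\widehat H(u)|\leq6\eta/\mathfrak m(u)+6\eta e^\lambda
\end{equation}
for all $u^*\leq|u|\leq U$ outside a set of measure at most $T^{-10}$.
\end{lemma}

\begin{proof}
The functions $e^{iuy}-1$ and $\mathbf 1_{\{y\neq0\}}$ are bounded by $2$ and have second moment at most $C(\Delta\wedge1)$ under $\mu$. By \eqref{eq bern}, each of the events $|\varphi_n(u)-\varphi(u)|>\eta$ and $|\mu_n(\{0\})-e^{-\lambda}|>\eta$ has probability at most $4\exp(-c\log^2T)$. Let $\Omega_0$ be the event that $(\lambda,f)$ satisfies the admissibility conditions with $\eta$ in place of $2\eta$. Fubini's theorem and Markov's inequality give
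$$\PP(\Omega_0^c)\leq CU\exp\big((\log T)^{3/2}-c\log^2T\big)\leq T^{-p}.$$

On $\Omega_0$ every pair close enough to $(\lambda,f)$ in $\R\times L_1(\R)$ is admissible. This gives the existence of the pilot and the bound on $\bar a$. The bound on $\bar\lambda$ follows from $|e^{-\bar\lambda}-e^{-\lambda}|\leq3\eta$ and \eqref{eq eta}.

Outside a subset of $[u^*,U]$ of measure at most $2\exp(-(\log T)^{3/2})$ we have $|\varphi_n-\varphi|\leq\eta$ and $|\bar\varphi-\varphi|\leq3\eta$. There, one of the ratios $(\bar\varphi/\varphi)^{\pm1}=\exp(\pm(\widehat H-\bar\lambda+\lambda))$ is within $3\eta/\mathfrak m$ of $1$. Hence
$$\mathrm{dist}(\widehat H,2\pi i\Z)\leq6\eta/\mathfrak m+6\eta e^\lambda\leq0.07 .$$
Apply Lemma \ref{lem ivt} to $F=\mathrm{Im}\,\widehat H/(2\pi)$ with $K=\log T$. It gives an integer $k_0$ such that $|F-k_0|\leq1/16$ on $[u^*,U]$, except on a set of measure at most
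$$2\exp\big(C\log T\log\log T-(\log T)^{3/2}\big)\leq T^{-11}.$$
By Plancherel's formula $\int F^2\leq C\log^2T$, while the interval has length at least $T^4/2$. So $k_0=0$, which gives \eqref{eq pilot}. Negative frequencies follow by conjugation.
\end{proof}

In the next two lemmas we assume that
\begin{equation}\label{eq sub}
w\leq2-8\log\log T\quad\text{and}\quad p\geq2 .
\end{equation}
We write $\|\cdot\|$ for the norm of $L_p(\D)$, and put $\beta_{jk}=\langle f,\psi_{jk}\rangle$ and $d_j=\max\{|\Lambda_j|,T^{1/(8S+8)}\}$. On $\Omega_0$ the ratios $\bar\lambda/\lambda$ and $\bar N/N$ are $1+o(1)$, so that $2^J\asymp N(\log T)^{-10}$. Note also that
\begin{equation}\label{eq slack}
\varrho(N)\geq\sigma N^{1/(4s+2)}\geq c\,\sigma T^{1/(8S+4)}.
\end{equation}

\begin{lemma}\label{lem coeff}
On an event $\Omega_1\subset\Omega_0$ of probability at least $1-2T^{-p}$ we can write
$$y_{jk}=\beta_{jk}+\eps_{jk}+\langle\zeta,\psi_{jk}\rangle,\qquad j\leq J,$$
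where $(\E\|\zeta\|^p\mathbf 1_{\Omega_1})^{1/p}\leq C(\tau+\varrho(N))$ and, for all $j\leq J$ and $t\geq0$,
\begin{equation}\label{eq count}
\#\{k:|\eps_{jk}|>t\}\leq e\,d_j\exp\big(-t^2/(C_1\sigma^2)\big).
\end{equation}
The constant $C_1$ depends only on $p$, $M$, $S$ and the basis.
\end{lemma}

\begin{proof}
\emph{Linearisation.} Work on $\Omega_0$. We have $|\varphi|\geq e^{-2\lambda}$ and $\eta e^{2\lambda}\leq e^{w/2}\log T=o(1)$, so Lemma \ref{lem pilot} applies with $u^*=0$. Put
$$z=\frac{\varphi_n}\varphi-1=(e^\lambda+\widehat b)(\varphi_n-\varphi),\qquad z_0=e^\lambda(\mu_n-\mu)(\{0\}).$$
Where \eqref{eq pilot} holds, $z$, $z_0$ and $\widehat H$ are $o(1)$. Therefore $\Psi=\lambda\widehat f+\log(1+z)-\log(1+z_0)$ with principal logarithms, and
$$|\Psi-\lambda\widehat f-z+z_0|\leq C\eta^2\big(e^{2\lambda}+|\widehat b|^2\big).$$
On the exceptional set the left side is at most $CT$.

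Let $\mathcal K$ be the probability density with Fourier transform $(1-|u|/U)_+$, and define
$$\eps^0_{jk}=\frac{e^\lambda}\lambda\int_{\R\setminus\{0\}}\mathcal K\star\psi_{jk}\,d(\mu_n-\mu),\qquad Z=\frac1\lambda\,b\star(\mu_n-\mu).$$
By \eqref{eq wav} we have $\|\mathcal K\star\psi_{jk}-\psi_{jk}\|_2\leq C(2^j/U)^{1/2}$ and $\int_{-U}^U|\widehat\psi_{jk}|\leq C2^{j/2}\log T$. Also $\|b\|_2^2\leq Me^{4\lambda}$. Parseval's formula now gives
$$(\bar\lambda/\lambda)\,y_{jk}=\beta_{jk}+\eps^0_{jk}+\langle\mathcal K\star Z,\psi_{jk}\rangle+\rho_{jk},$$
\begin{equation}\label{eq rem}
|\rho_{jk}|\leq C\frac{\eta^2e^{2\lambda}}\lambda2^{j/2}\log T+CT^{-3/2}+C2^{-j/2}\frac{\eta^2e^{4\lambda}}\lambda .
\end{equation}
Here the exceptional set contributes $O(T^{-9})$ if $\lambda\geq1/10$. If $\lambda<1/10$ it contributes even less: then $|\varphi_n-1|\leq2\mu_n(\R\setminus\{0\})\leq2(\lambda+\eta)$ at all frequencies, so that $\Psi$, $z$ and $z_0$ are $O(\lambda)$ everywhere.

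Since $\eta^2e^{2\lambda}/\lambda\leq C\sigma^2(\log T)^{7/2}$ and $\sigma2^{J/2}\leq C(\log T)^{-5}$, the first two terms of \eqref{eq rem} are $o(\sigma)$. A wavelet series over $j\leq J$ whose coefficients are bounded by the third term has supremum norm at most
$$C\frac{\eta^2e^{4\lambda}}\lambda\log T\leq C\frac{e^w(\log T)^3}{1+\lambda}\leq Ce^{w/2}(\log T)^4\tau\leq C\tau .$$
Finally $|\lambda/\bar\lambda-1|\leq C\eta e^\lambda/\lambda\leq C\sigma\log^2T\leq C\varrho(N)$ by \eqref{eq slack}. We obtain the stated decomposition with
$$|\eps_{jk}|\leq2|\eps_{jk}^0|+\sigma,\qquad\|\zeta\|\leq2\|\mathcal K\star Z\|+C(\tau+\varrho(N)).$$

\emph{The term $Z$.} By \eqref{eq bern} and Proposition \ref{prop noise}, for every $x\in\R$,
$$(\E|Z(x)|^p)^{1/p}\leq C\tau+C\|b\|_\infty/(n\lambda)\leq C\tau,$$
because $\|b\|_\infty/\lambda\leq Ce^{2\lambda}/(1+\lambda)$ and $\sqrt n\geq1+\lambda$. Jensen's inequality gives $\E\|\mathcal K\star Z\|^p\leq C\tau^p$.

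\emph{The terms $\eps^0_{jk}$.} Fix a level with $2^j\leq2N(\log T)^{-10}$, a subset of $\Lambda_j$ with $m$ elements, and a sign for each of them. The corresponding function $g=\mathcal K\star\sum\pm\psi_{jk}$ satisfies $\|g\|_2^2\leq m$ and $\|g\|_\infty\leq C2^{j/2}$. Proposition \ref{prop noise} gives $e^{2\lambda}\|q\|_\infty/(n\lambda^2)\leq C\sigma^2$, and clearly $e^\lambda/(n\lambda)\leq C\sigma^2$. Take $x=Am\log(ed_j/m)$ in \eqref{eq bern}, with $A>2$ a constant. With probability at least $1-2e^{-x}$,
$$\Big|\sum\pm\eps_{jk}^0\Big|\leq C\sigma\sqrt{mx}+C\sigma^22^{j/2}x\leq2C\sigma\sqrt{mx},$$
since $x/m=O(\log T)$. There are at most $(ed_j/m)^{2m}$ choices of subset and signs, and $m\log(ed_j/m)\geq\log(ed_j)$. The total probability of failure at level $j$ is thus at most $2d_j(ed_j)^{2-A}$. This is less than $T^{-p-1}$ if $A$ is large in terms of $p$ and $S$.

Let $\Omega_1$ be the part of $\Omega_0$ on which no failure occurs at any of these $O(\log T)$ levels. On $\Omega_1$ the $m$th largest of the $|\eps_{jk}|$, $k\in\Lambda_j$, is at most $C\sigma\sqrt{\log(ed_j/m)}$. This is \eqref{eq count}.
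\end{proof}

\begin{lemma}\label{lem thresh}
On $\Omega_1$ we have $\|f_{\bar\ell}-f\|\leq C(\varrho(N)+\|\zeta\|)$.
\end{lemma}

\begin{proof}
Soft thresholding is $1$-Lipschitz and satisfies
$$|\mathrm{soft}_t(\beta+\eps)-\beta|\leq\min\{|\beta|,2t\}+(|\eps|-t)_+ .$$
By the Lipschitz property and unconditionality, removing $\zeta$ changes $f_\ell$ by at most $C\|\zeta\|$. Integrating \eqref{eq count} gives, for $\kappa$ large,
$$\sum_k(|\eps_{jk}|-t_{j\ell})_+^p\leq Cd_j\sigma^p2^{-p(j-\ell)_+},$$
with $C$ independent of $\kappa$. By \eqref{eq wav} and \eqref{eq slack}, these terms contribute to $\|f_\ell-f\|$ at most
$$C\sigma\sum_{j\leq J}d_j^{1/2}2^{-(j-\ell)_+}\leq v_\ell+C\varrho(N),$$
again for $\kappa$ large. The levels $j>J$ contribute at most $C2^{-J\min\{s,s'+1/p\}}\leq C\varrho(N)$. Hence $\|f_\ell-f\|\leq B_\ell+v_\ell$, where
$$B_\ell=C\|\zeta\|+C\varrho(N)+\Big\|\sum_{\ell<j\leq J}a_j\Big\|,\qquad a_j=\sum_k\min\{|\beta_{jk}|,2t_{j\ell}\}|\psi_{jk}|.$$

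Since $B_\ell$ is nonincreasing and $v_\ell$ is increasing, $\Gamma(\ell)\leq2B_\ell+v_\ell$. Moreover
$$\|f_{\bar\ell}-f_\ell\|\leq\Gamma(\ell\wedge\bar\ell)+2\Gamma(\ell\vee\bar\ell)\leq3\Gamma(\ell).$$
It therefore suffices to find one $\ell$ for which $v_\ell+\|\sum a_j\|\leq C\varrho(N)$. By \eqref{eq wav},
$$\|a_j\|_\infty\leq C2^{j/2}t_{j\ell},\qquad\|a_j\|_r\leq C2^{-js},\qquad\|a_j\|\leq C2^{-j\min\{s,s'+1/p\}}.$$

If $p<(2s+1)r$, take $2^\ell\asymp N^{1/(2s+1)}$, so that $v_\ell\asymp2^{-\ell s}\asymp\varrho(N)$. For $p\leq r$ the third bound is enough. For $p>r$ the first two give
$$\|a_j\|^p\leq C2^{-\ell sp}(j-\ell)^{(p-r)/2}\,2^{(j-\ell)(p-(2s+1)r)/2},$$
and so $\sum_{j>\ell}\|a_j\|\leq C2^{-\ell s}$.

If $p\geq(2s+1)r$, take $\ell=0$. Put $t=\sigma\sqrt{\log N}$ and choose $j_1$ with $2^{-j_1(s'+1/2)}\asymp t$. The levels $j>j_1$ contribute at most $C2^{-j_1(s'+1/p)}\asymp t^{2\alpha}$. For the others, let $\theta_j=2^{j/2}t$ and $\Sigma=\sum_{j\leq j_1}\theta_j^{p-r}a_j^r$. Pointwise we have $a_j\leq C\min\{\theta_j,\Sigma^{1/r}\theta_j^{1-p/r}\}$. Splitting the sum at $\theta_j=\Sigma^{1/p}$ gives $\sum_{j\leq j_1}a_j\leq C\Sigma^{1/p}$, and thus
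$$\Big\|\sum_{j\leq j_1}a_j\Big\|^p\leq Ct^{p-r}\sum_{j\leq j_1}2^{j(p-(2s+1)r)/2}.$$
The right side is of order $t^{2\alpha p}$ if $p>(2s+1)r$, and of order $t^{2\alpha p}\log N$ if $p=(2s+1)r$. In both cases this is $\varrho(N)^p$.
\end{proof}

We now turn to large steps, for any $p\geq1$.

\begin{lemma}\label{lem critical}
If $w>-8\log\log T$, then on $\Omega_0$ we have $\|\bar f-f\|_{L_p(\D)}\leq C(w'/\lambda)^\gamma$, where $w'=w_++\log\log T$.
\end{lemma}

\begin{proof}
Here $\lambda\asymp\log T$ and $\eta=n^{-1/2}\log T$. We first show that
\begin{equation}\label{eq L1}
\|H\|_{L_1(\D)}\leq Cw'.
\end{equation}
Let $\nu=\lambda f+\bar\lambda\bar f\geq|H|$ and $V=T^{1/10}$. Let $u^*$ be the largest $u>0$ with $\mathfrak m(u)\leq100\eta$, and $u^*=0$ if there is none. It is finite because $\varphi(u)\to e^{-\lambda}>100\eta$. If $u^*>0$, then
\begin{equation}\label{eq comb}
\int(1+\cos u^*x)\nu(x)dx=2\lambda+2\bar\lambda+\log|\varphi(u^*)\bar\varphi(u^*)|\leq4\lambda+2\log\eta+C\leq Cw'.
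\end{equation}
Both $f$ and $\bar f$ are bounded by $M$ on $\R$. On $\D$ they are H\"older continuous of order $a_0=(s'\wedge1)/2$, with a uniform constant.

If $u^*>V$, then $|\int_\D\cos(u^*x)\nu(x)dx|\leq C\lambda V^{-a_0}\leq1$, and \eqref{eq L1} follows from \eqref{eq comb}.

Suppose that $u^*\leq V$. The set where $|\widehat f|>1/10$ has measure at most $C$, and $\mathfrak m\geq e^{-1.1\lambda}$ elsewhere. By Lemma \ref{lem pilot} and \eqref{eq eta},
\begin{equation}\label{eq highfreq}
\int_{u^*\leq|u|\leq6V}|\widehat H|\leq C+CV\eta e^{1.1\lambda}\leq C.
\end{equation}
Take a Schwartz function $W$ with $\widehat W=1$ on $[-1,1]$ and $\widehat W=0$ outside $[-2,2]$, and write $W_v(x)=vW(vx)$. Then $\|H-W_V\star H\|_{L_1(\D)}\leq C\lambda V^{-a_0}\leq1$. If $u^*=0$, \eqref{eq highfreq} gives $\|W_V\star H\|_\infty\leq C$ and we are done.

Otherwise let $H_1(x)=(1-\cos4u^*x)H(x)$. The inequality $1-\cos4\theta\leq16(1+\cos\theta)$ and \eqref{eq comb} give $\|W_{u^*}\star H_1\|_1\leq Cw'$. The Fourier transform of $W_V\star H-W_{u^*}\star H_1$ is
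$$\big(\widehat W(u/V)-\widehat W(u/u^*)\big)\widehat H(u)+\tfrac12\widehat W(u/u^*)\big(\widehat H(u+4u^*)+\widehat H(u-4u^*)\big).$$
It involves $\widehat H$ only at the frequencies in \eqref{eq highfreq}. So $\|W_V\star H-W_{u^*}\star H_1\|_\infty\leq C$, which completes the proof of \eqref{eq L1}.

Put $\epsilon=w'/\lambda\in[1/\log T,C]$ and $a=s'-1/\log T$. We have shown that $\|\bar f-f\|_{L_1(\D)}\leq C\epsilon$, and both densities lie in $\F(a,\infty,M)$. Expanding the difference in wavelets gives
$$\|\bar f-f\|_{L_\infty(\D)}\leq C\sum_{j\geq0}\min\{2^j\epsilon,2^{-ja}\}\leq C\epsilon^{a/(a+1)}\leq C\epsilon^{s'/(s'+1)}.$$
Interpolation between $L_1(\D)$ and $L_\infty(\D)$ yields $C\epsilon^\gamma$.
\end{proof}

\subsubsection*{Completion of the proof of part 1)}

For $p<2$ the rate $\varrho$ is the same as for $p=2$, so we may use Lemmas \ref{lem coeff} and \ref{lem thresh} with $p\vee2$. On $\Omega_0$ we have $|\bar w-w|\leq1$. If $w\leq-8\log\log T$, the estimator uses $f_{\bar\ell}$ and these two lemmas give the claim.

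If $w>-8\log\log T$, Lemma \ref{lem critical} covers the event that the pilot is used. On $\Omega_0$, $f_{\bar\ell}$ can be used only if $w\leq2-8\log\log T$. Its contribution is then at most $C(\varrho(N)+\tau)\leq C\lambda^{-2}$, which is smaller than the claimed bound. \qed

\subsection{Proof of part 2) of Theorem \ref{thm main}}

We use Fano's inequality and the two-point bound \cite[Chapter 2]{Tsybakov}. The latter says that if $f_0,f_1\in\F(s,r,M)$ give laws of increments with $n\chi^2(\mu_1,\mu_0)\leq1$, then $\mathcal R(\check f)\geq c\|f_1-f_0\|_{L_p(\D)}$. In each construction all hypotheses have the same $\lambda$. We call $\lambda f$ the L\'evy density of $\mu$.

\subsubsection*{Preliminary result}

Let $\mathfrak c_A(x)=A/(\pi(A^2+x^2))$ be the Cauchy density of scale $A$.

\begin{lemma}\label{lem chi}
Let $\nu_0=\mathfrak c_A+\nu$, where the compound Poisson law with L\'evy density $\nu\geq0$ gives mass at least $1/2$ to $[-2A,2A]$. Let $\nu_1=\nu_0+H\geq0$ with $\int H=0$. Denote by $\mu_i$ and $\varphi_i$ the corresponding laws and characteristic functions, and suppose that $\Phi=\varphi_1-\varphi_0=\varphi_0(e^{\widehat H}-1)$ is $C^1$ with compact support. Then
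$$\chi^2(\mu_1,\mu_0)\leq C\int\big(A|\Phi|^2+A^{-1}|\Phi'|^2\big).$$
\end{lemma}

\begin{proof}
The two laws have the same atom at $0$. With probability $e^{-1}$ the component $\mathfrak c_A$ produces exactly one jump. Hence the absolutely continuous part of $\mu_0$ satisfies $q_0\geq c\,\mathfrak c_A$, and $\chi^2\leq C\int(A+x^2/A)(q_1-q_0)^2dx$. Now apply Plancherel's formula.
\end{proof}

\subsubsection*{The bound $\varrho(N)$ for $w\leq0$}

Let $f_*(x)=1/(\pi v\cosh(x/v))$, with $v\geq1$ a constant so large that $f_*\in\F(s,r,M/2)$. Let $\mu_*$ and $q_*$ be given by \eqref{eq law}. The bounds $f_*(x-y)\leq e^{|y|}f_*(x)$ and $|f_*^{(i)}|\leq C_if_*$ are inherited by $q_*$, which is the convolution of $f_*$ with a positive measure. Since $\widehat f_*>0$, the density $f_*^{\star m}$ is largest at $0$, and Chebyshev's inequality gives $f_*^{\star m}(0)\geq cm^{-1/2}$. By Jensen's inequality,
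\begin{equation}\label{eq qlow}
\min_\D q_*\geq c\,\E\big[R_\Delta^{-1/2}\mathbf 1_{\{R_\Delta\geq1\}}\big]=c\lambda\,\E\big[(1+R_\Delta)^{-3/2}\big]\geq c\lambda(1+\lambda)^{-3/2}.
\end{equation}

\emph{The hypotheses.} Let $(\phi_{jk})$ be orthonormal Daubechies wavelets on $\R$, of smoothness greater than $s$ and with $i_0\geq4s+3$ vanishing moments. We use only those supported in $\D$. Put $t=\sigma$ if $p<(2s+1)r$ and $t=\sigma\sqrt{\log N}$ otherwise. Choose integers $j_0$ and $j_1$ with $2^{-j_0(s+1/2)}\asymp2^{-j_1(s'+1/2)}\asymp t$. At each level $j$ of a set $\mathcal J$ we form $k_j$ disjoint groups of $m$ wavelets, as follows.
\begin{itemize}
\item If $p<(2s+1)r$: $\mathcal J=\{j_0\}$, $m=4$ and $k_{j_0}\asymp2^{j_0}$.
\item If $p>(2s+1)r$: $\mathcal J=\{j_1\}$, $m\asymp2^{j_1}$ and $k_{j_1}=1$.
\item If $p=(2s+1)r$: $\mathcal J=\Z\cap[(j_0+j_1)/2,j_1]$, $k_j=\lfloor2^{(j_1-j)(p/2-1)}\rfloor$ and $m=\lfloor N^c\rfloor$. This is possible for small $c$, because $2^j/k_j\asymp2^{(j-j_0)p/2}$ and $j_1-j_0\asymp\log N$.
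\end{itemize}
In all three cases, for $j\in\mathcal J$,
\begin{equation}\label{eq design}
2^j\geq T^{1/(4s+3)},\quad tk_j^{1/r}2^{j(s'+1/2)}\leq C,\quad Nt^2\leq C\log m,\quad\sum_{j\in\mathcal J}k_j2^{j(p/2-1)}t^p\asymp\varrho(N)^p.
\end{equation}
A hypothesis is $f_*+g$, where $g$ is $c_0t$ times a sum of wavelets, one from each group. We have $|g|\leq\epsilon f_*$ with $\epsilon=T^{-c}$, and $f_*+g\in\F(s,r,M)$ if the constant $c_0$ is small.

\emph{The divergence.} Let $E_g=\sum_{i\geq0}\lambda^ig^{\star i}/i!$. The law of an increment is $\mu_g=\mu_*\star E_g$. Since $g$ is supported in $\D$, we have $|g|\star f_*\leq C\epsilon f_*$ and $|g|\star q_*\leq C\epsilon q_*$. It follows that $|E_g-\delta_0|\leq C\lambda\epsilon f_*$ and $|E_g-\delta_0|\star q_*\leq C\lambda\epsilon q_*$. As $\lambda e^{-\lambda}f_*\leq q_*$, the absolutely continuous part of $\mu_g$ is at least $q_*/2$.

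Let $g$ and $g+h$ differ in a single group, at level $j$. Then
$$\mu_{g+h}-\mu_g=\lambda\int_0^1\big(e^{-\lambda}h+h\star q_*\big)\star E_{g+\theta h}\,d\theta .$$
Translation by $y$ has norm at most $e^{|y|/2}$ on $L_2(dx/q_*)$, so convolution with $E_{g+\theta h}$ has norm at most $e^{C\lambda\epsilon}\leq C$ on this space. Taylor's formula and the vanishing moments give $|h\star q_*|\leq Cc_0t2^{-ji_0}q_*\leq Cc_0te^{-\lambda}q_*$. Together with \eqref{eq qlow} this yields
$$n\chi^2(\mu_{g+h},\mu_g)\leq Cc_0^2t^2n\lambda^2e^{-2\lambda}\Big(\frac{(1+\lambda)^{3/2}}\lambda+1\Big)\leq Cc_0^2Nt^2\leq\frac14\log m$$
for $c_0$ small.

\emph{The risk.} Choose the wavelets independently and uniformly in their groups. Given an estimator $\check f$, guess in each group the index that maximises $\langle\check f-f_*,\phi_{jk}\rangle$. Fano's inequality, applied conditionally on the other groups, shows that this guess is wrong with probability at least $1/4$. In that case some coefficient of the group is estimated with error at least $c_0t/2$. We conclude by \eqref{eq design} and the inequality
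$$\sum_{j\in\mathcal J}\sum_k2^{j(p/2-1)}|\langle G,\phi_{jk}\rangle|^p\leq C\|G\|^p_{L_p(\D)}.$$
For a single level this follows from H\"older's inequality. Several levels occur only when $p>2$, and it then follows by interpolation between $p=2$ and $p=\infty$.

\subsubsection*{The bounds $\tau$ and $\lambda^{-2}$}

If $\lambda$ is at most a constant $\lambda_0$, then $w\leq0$ and $\tau\leq CT^{-1/2}\leq C\varrho(N)$. It therefore suffices to prove the lower bound $c\lambda^{-2}\min\{1,e^{w/2}\}$ for $\lambda\geq\lambda_0$, with $\lambda_0$ large.

Let $g$ be the equal mixture of the Gaussian densities with means $\pm\sqrt\lambda$ and variance $v^2$, where $v$ is a constant so large that $g\in\F(s,r,M/2)$. Let $W$ be a real even Schwartz function with $W(0)=1$ and $\widehat W$ supported in $[-1,1]$. Put $u_0=\pi/\sqrt\lambda$, $\theta=c_0\min\{1,e^{w/2}\}$ and
$$\nu_0=\mathfrak c_\lambda+(\lambda-1)g,\qquad H(x)=\frac\theta\lambda W(x/\lambda)\cos(u_0x),\qquad\nu_1=\nu_0+H.$$
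For small $c_0$ we have $|H|\leq\mathfrak c_\lambda$. The transform $\widehat H$ is supported where $||u|-u_0|\leq1/\lambda$, so $\int H=0$. Both $\nu_0/\lambda$ and $\nu_1/\lambda$ belong to $\F(s,r,M)$.

On the support of $\widehat H$, the function $\widehat g(u)=\cos(\sqrt\lambda u)e^{-v^2u^2/2}$ satisfies $\widehat g\leq-1+C/\lambda$ and $|\widehat g'|\leq C$. Hence $|\varphi_0|\leq Ce^{-2\lambda}$ and $|\varphi_0'|\leq C\lambda e^{-2\lambda}$ there. Moreover $|\widehat H|\leq C\theta$ and $|\widehat H'|\leq C\lambda\theta$. By Chebyshev's inequality, Lemma \ref{lem chi} applies with $A=\lambda$, and it gives
$$n\chi^2(\mu_1,\mu_0)\leq Cn\theta^2e^{-4\lambda}=C\theta^2e^{-w}\leq1 .$$
Since $H/\lambda\geq\theta/(2\lambda^2)$ on $\D$, the two-point bound proves the claim.

\subsubsection*{The bound $(w/\lambda)^\gamma$ for $w\geq(\log\log T)^3$}

We build a perturbation $H$ whose Fourier transform lies in $2\pi i\Z$ except on some short intervals. We then choose the jump density so that $\varphi$ is below the noise level on these intervals.

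Put $L=\log\lambda$. By \eqref{eq ranges}, $\lambda\to\infty$ and $cL^3\leq w\leq4\lambda$. Choose an even integer $a\geq2$ such that
$$a'=\lceil(\log a)^{3/2}\rceil\quad\text{and}\quad V=aa'\quad\text{satisfy}\quad V\asymp(\lambda/w)^{1/(s'+1)}.$$
Let $m$ be the largest even integer not exceeding $c_0w/a'$. The small constant $c_0$ is fixed below, and the constants $c,C$ in this proof do not depend on it. Since $a'\leq CL^{3/2}$, we have $m\geq cc_0L^{3/2}$, and so $L\log m\leq m$ for $T$ large. Fix $x_0>0$ such that $x_0$ or $-x_0$ is interior to $\D$, and put $h=\pi/(mx_0)$.

\emph{The perturbation.} Let $D_k(\theta)=\sin(k\theta/2)/\sin(\theta/2)=\sum_le^{il\theta}$, where $l$ runs from $-(k-1)/2$ to $(k-1)/2$ in unit steps. Define
$$Q(y)=D_a(y-\pi)D_{a'}(a(y-\pi))^2,\qquad P(\theta)=D_m(\theta)^2Q(m\theta).$$
Because $a$ and $m$ are even, $P$ is a $2\pi$-periodic trigonometric polynomial with coefficients in $i\Z$. It is real, hence odd, and its degree is at most $CmV$. Let $\omega$ be a smooth even probability density supported in $[-1,1]$, and set
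$$H(x)=P(hx)\,\frac{2\sin(hx/2)}x\,\widehat\omega(\lambda^{-5}x).$$
This is a real odd Schwartz function. The middle factor has Fourier transform $2\pi\mathbf 1_{[-h/2,h/2]}$. Thus $\widehat H$ is a step function with values in $2\pi i\Z$ and jumps at odd multiples of $h/2$, smoothed at scale $\lambda^{-5}$. It is supported in $[-CV,CV]$, and $e^{\widehat H}=1$ outside
$$\mathcal U=\big\{u:\ |u|\leq CV,\ \mathrm{dist}(u,h/2+h\Z)\leq\lambda^{-5}\big\}.$$

\emph{Its size.} We have $\int_{-\pi}^\pi D_{a'}^2=2\pi a'$ and $\int_{-\pi}^\pi|\sin(z/2)|D_{a'}(z)^2dz\leq C\log(2a')$. Therefore
$$\int_0^{2\pi}|Q|\leq C\int_{|z|\leq\pi a}\frac{|\sin(z/2)|}{|z|}D_{a'}(z)^2dz\leq C\big(a'+\log(2a')\log(2a)\big)\leq Ca'.$$
The function $|Q|$ is $2\pi$-periodic. On the set $2\pi(l-1)/m\leq|\theta|\leq2\pi l/m$, with $1\leq l\leq m/2$, we thus have $\int|Q(m\theta)|d\theta\leq Ca'/m$ and $D_m^2\leq Cm^2/l^2$. Substituting $\theta=hx$ and summing over the periods of $P$ gives
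\begin{equation}\label{eq H1}
\|H\|_1\leq C\int_{-\pi}^\pi|P(\theta)|(1+L|\theta|)d\theta\leq Ca'(m+L\log m)\leq Cc_0w.
\end{equation}
For $|x-x_0|\leq c/V$ we have $D_m(hx)\geq cm$ and $Q(mhx)\geq caa'^2$. Hence $|H(x)|\geq chm^2aa'^2\geq cc_0wV$ there, and
\begin{equation}\label{eq Hp}
\|H/\lambda\|_{L_p(\D)}\geq cc_0(w/\lambda)V^{1-1/p}\geq cc_0(w/\lambda)^\gamma .
\end{equation}

\emph{A smooth majorant.} Take a fixed Schwartz function $W$ with $\widehat W=1$ on $[-C,C]$, and let $W^+(x)=C'(1+x^2)^{-2}$ with $C'$ so large that $|W|\leq W^+$. With $W_V(x)=VW(Vx)$ we have $H=H\star W_V$, so that $G=|H|\star W_V^+\geq|H|$. The norms of $W_V$ and $W_V^+$ in $\mathcal B^s_{r\infty}(\R)$ and in $L_\infty(\R)$ are at most $CV^{s'+1}\leq C\lambda/w$. By \eqref{eq H1} and Young's inequality, the same norms of $G$ and $H$ are at most $Cc_0\lambda$, and $\|G\|_1\leq Cc_0w$. Fix $c_0$ so small that $\|G\|_1\leq w/8$ and that $G/\lambda$ and $H/\lambda$ have norm at most $M/4$ in $\mathcal B^s_{r\infty}(\D)$ and in $L_\infty(\R)$.

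\emph{The hypotheses.} Let $g$ be the uniform density on the union of the intervals of length $\lambda^{-2}$ centred at the points $2\pi(2l+1)/h$, for integers $0\leq l<\lambda^3$. Then $g\leq1/\lambda$. Also $g$ vanishes on $\D$, since $2\pi/h=2mx_0\to\infty$. If $u\in\mathcal U$ and $g(x)>0$, then $ux$ is within $C/\lambda$ of an odd multiple of $\pi$, because $1/h\leq C\lambda$ and $V\leq C\lambda$. Hence $\mathrm{Re}\,\widehat g\leq-1+C\lambda^{-2}$ on $\mathcal U$.

Put $\nu=(\lambda-1-\|G\|_1)g+G$. By construction $\int|x|\nu(x)dx\leq A$, where $A$ is a fixed power of $\lambda$. Let
$$\nu_0=\mathfrak c_A+\nu,\qquad\nu_1=\nu_0+H .$$
Then $\nu_0/\lambda$ and $\nu_1/\lambda$ belong to $\F(s,r,M)$. Both $\nu_i$ dominate $(\lambda-1-\|G\|_1)g$, so on $\mathcal U$
$$|\varphi_i|\leq Ce^{-2\lambda+w/4},\qquad|\varphi_i'|\leq3A|\varphi_i|.$$
Outside $\mathcal U$ we have $\varphi_1=\varphi_0$. By Markov's inequality, Lemma \ref{lem chi} applies, and it gives
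$$n\chi^2(\mu_1,\mu_0)\leq CAVne^{-4\lambda+w/2}\leq\lambda^Ce^{-w/2}\leq1,$$
because $w\geq cL^3$. The two-point bound and \eqref{eq Hp} complete the proof of Theorem \ref{thm main}. \qed

\section{Appendix}

\subsection{Proof of Proposition \ref{prop noise}}

The integral in the statement is at most $e^{-\lambda}\|b\|_\infty^2+\|q\|_\infty\|b\|_2^2$. For $\lambda\leq1$ both claims follow from $q\leq M\lambda$ and the bounds after \eqref{eq b}. For $\lambda\geq1$ we must show that $\|q\|_\infty\leq C\lambda^{-1/2}$ and $\|q\|_\infty\|b\|_2^2\leq C\lambda^{-2}e^{4\lambda}$.

Let
$$d_\pm(u)=\big(1\pm\mathrm{Re}\,\widehat f(u)\big)^{1/2}=\big(\tfrac12\E|1\pm e^{iu\xi_1}|^2\big)^{1/2},\qquad A_t=\{d_+\leq t\},\quad B_t=\{d_-\leq t\}.$$
The functions $d_\pm$ are even and continuous, and tend to $1$ at infinity. Minkowski's inequality gives
$$d_-(u\pm v)\leq d_-(u)+d_-(v),\qquad d_-(u\pm v)\leq d_+(u)+d_+(v).$$
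Plancherel's formula gives $|A_{1/2}|+|B_{1/2}|\leq C$. With $t_0=\inf d_+$, we claim that for $0<t\leq1/2$
\begin{equation}\label{eq level}
|A_t|\leq Ct^2,\qquad|B_t|\leq C\min\{t,\ t^2+t_0^2\}.
\end{equation}

We may assume that $t\leq1/100$. Let $k=\lfloor1/(30t)\rfloor$, and for $1\leq i\leq k$ let $v_i$ be the smallest positive solution of $d_-(v_i)=5it$. On $B_{2t}+v_i$ we have $|d_--5it|\leq2t$. These $k$ sets are therefore disjoint subsets of $B_{1/2}$, and $|B_{2t}|\leq Ct$.

Now suppose that $A_t$ contains a point $u_0$, which we may take positive. Then $v_i<u_0$ and $2u_0\in B_{2t}$. Hence $z=\max B_{2t}\geq2u_0$, and $B_{2t}+v_i\subset[-z,3z/2]$. The $k^2$ sets
$$B_{2t}+v_i+3lz,\qquad1\leq i,l\leq k,$$
are thus disjoint, and on each of them $d_-\leq2t+11kt\leq1/2$. So $|B_{2t}|\leq Ct^2$ whenever $A_t$ is not empty. Since $A_t\subset u_0+B_{2t}$, this proves the first bound in \eqref{eq level}. Using it with $t+t_0$ in place of $t$ gives $|B_t|\leq C(t+t_0)^2$, a bound that is trivial when $t+t_0>1/100$. This proves \eqref{eq level}.

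The Fourier transform of $q-\lambda e^{-\lambda}f$ is $e^{-\lambda}(e^{\lambda\widehat f}-1-\lambda\widehat f)$. Its modulus is at most $\lambda^2e^{-\lambda/4}|\widehat f|^2$ outside $B_{1/2}$, and at most $e^{-\lambda d_-^2}+(1+\lambda)e^{-\lambda}$ on $B_{1/2}$. Fourier inversion and \eqref{eq level} give
$$\|q\|_\infty\leq C\lambda^2e^{-\lambda/4}+\int_{B_{1/2}}e^{-\lambda d_-^2}\leq C\min\{\lambda^{-1/2},\ \lambda^{-1}+t_0^2\}.$$
Likewise $|\widehat b|=e^\lambda|e^{-\lambda\widehat f}-1|$ is at most $\lambda e^{7\lambda/4}|\widehat f|$ outside $A_{1/2}$, and at most $2e^{2\lambda-\lambda d_+^2}$ on $A_{1/2}$. Hence
$$\|b\|_2^2\leq Ce^{4\lambda}\Big(\lambda^2e^{-\lambda/2}+e^{-\lambda t_0^2}\int_{A_{1/2}}e^{-\lambda d_+^2}\Big)\leq Ce^{4\lambda}\big(\lambda^2e^{-\lambda/2}+\lambda^{-1}e^{-\lambda t_0^2}\big).$$
Multiply the two bounds and use $(1+x)e^{-x}\leq1$ with $x=\lambda t_0^2$. \qed

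\subsection{Proof of Lemma \ref{lem ivt}}

An affine change of the variable $u$ preserves $\|h\|_1$, so we may take $I=[0,1]$. Let $k(u)$ be an integer nearest to $F(u)$. Fix a smooth probability density $\omega\leq2$ supported in $[0,1]$. For $t,u\in[0,1]$ put
$$F_t(u)=\int F\big((1-t)u+ty\big)\omega(y)dy=\int e^{i(1-t)ux}\,\widehat\omega(tx)h(x)dx .$$
Then $F_0=F$, the function $F_1$ is constant, and $F_t$ is Lipschitz with constant $CK/t$. For $t>0$,
$$\sup_{u\in I}|\partial_tF_t(u)|\leq\int|x|\big(|\widehat\omega(tx)|+|\widehat\omega'(tx)|\big)|h(x)|dx,$$
and the integral of the right side over $t$ is at most $CK$. So there are $0=t_0<\dots<t_m=1$, with $m\leq CK$, such that $|F_{t_{i+1}}-F_{t_i}|\leq1/8$ on $I$. Let
$$E_i=B\cup\{u\in I:|F_{t_i}(u)-k(u)|>1/8\},$$
so that $E_0=B$. We show that $|E_{i+1}|\leq CK^2|E_i|$.

Write $t=t_{i+1}$. Outside $E_i$ we have $|F_t-k|\leq1/4$. Cut $I$ into cells of equal length $l\asymp t/K$, $l\leq t$, so short that $F_t$ varies by less than $1/2$ on the union of two adjacent cells. On such a union, $k$ is constant outside $E_i$. Call a cell bad if $E_i$ occupies more than a fraction $1/(400K)$ of it. There are at most $400K|E_i|/l$ bad cells. The points within distance $t$ of a bad cell thus form a set of measure at most $CK^2|E_i|$.

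Let $u$ lie neither in this set nor in $E_i$, and put $I_u=I\cap[u-t,u+t]$. No cell meeting $I_u$ is bad. Hence $|I_u\cap E_i|\leq t/(100K)$. Passing from cell to cell, we also see that $k=k(u)$ on $I_u\setminus E_i$, and so $|F-k(u)|\leq1/16$ there. Everywhere we have $|F-k(u)|\leq3K$. Now $F_t(u)$ is an average of $F$ over $I_u$ with respect to a density bounded by $2/t$. Therefore
$$|F_t(u)-k(u)|\leq\frac1{16}+3K\cdot\frac2t\cdot\frac t{100K}<\frac18 ,$$
that is, $u\notin E_{i+1}$. This proves that $|E_{i+1}|\leq CK^2|E_i|$.

By induction $|E_m|\leq(CK^2)^{CK}|B|\leq K^{C'K}|B|$. Outside $E_m$, the function $k$ equals the integer $k_0$ nearest to the constant $F_1$, and $|F-k_0|\leq1/16$. \qed

\subsection{Proof of Proposition \ref{prop unbounded}}

Let $x_0$ be interior to $\D$, put $h=n^{-1/(2s'+2)}$, and let $\omega_h$ be the uniform density on $[-h,h]$. With $f_*$ as in Section \ref{sec proof}, define
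$$f_0(x)=\tfrac12f_*(x)+\tfrac14\omega_h(x-A)+\tfrac14\omega_h(x+A-x_0),$$
where the constant $A$ is so large that the last two terms vanish on $\D$. Let $g(x)=c_0h^{s'}\phi((x-x_0)/h)$, where $\phi\neq0$ is smooth, is supported in $[-1,1]$ and has integral zero. For small $c_0$ we have $|g|\leq f_0$, and both $f_0$ and $f_1=f_0+g$ are densities of norm at most $M$ in $\mathcal B^s_{r\infty}(\D)$.

On the support of $g$ we have $f_0\star f_0\geq c/h$. Hence $|g|\leq Cc_0h^{s'+1}f_0^{\star2}$, and
$$|f_1^{\star m}-f_0^{\star m}|\leq m|g|\star(2f_0)^{\star(m-1)}\leq Cc_0h^{s'+1}m2^mf_0^{\star(m+1)}.$$
Put $p_m=e^{-\lambda}\lambda^m/m!$. For $\lambda\leq1$, the Cauchy--Schwarz inequality applied to the series \eqref{eq law} gives
$$\chi^2(\mu_1,\mu_0)\leq Cc_0^2h^{2s'+2}\sum_{m\geq1}m^24^m\frac{p_m^2}{p_{m+1}}\leq\frac{Cc_0^2}n .$$
Since $\|g\|_{L_p(\D)}\asymp h^{s'+1/p}=n^{-\gamma/2}$, the two-point bound gives the result. \qed

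\end{document}
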